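\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\DeclareMathOperator\td{td}
\DeclareMathOperator\tw{tw}
\newcommand{\T}{\mathcal T}
\newcommand{\Pp}{\mathcal P}

\begin{document}
\title{Excluding a ladder: the tight bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huynh, Joret, Micek, Seweryn and Wollan proved that every graph with no $2\times k$ grid minor has a $2$-connected centered coloring with $O(k^3)$ colors. How many colors are really needed? We show that the answer is $\Theta(k\log k)$. In particular, the largest treewidth of a graph with no $2\times k$ grid minor is $\Theta(k\log k)$.
\end{abstract}
\maketitle

\section{Introduction}

Excluding a path on $k$ vertices bounds treedepth by a linear function of $k$, and complete graphs show that this is the right order of magnitude. In this paper we determine the order of magnitude in the corresponding statement for ladders.

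The \emph{ladder} $L_k$ is the $2\times k$ grid. A vertex coloring is \emph{$2$-connected centered} if each connected subgraph without a cutvertex has a color that occurs in it exactly once. The least number of colors in such a coloring of $G$ is the \emph{$2$-treedepth} $\td_2(G)$. Huynh, Joret, Micek, Seweryn and Wollan~\cite{HJMSW} proved that a class has bounded $2$-treedepth exactly when it excludes a ladder as a minor. Their proof gives $\td_2(G)\le k((k-1)^2+2)$ for graphs $G$ with no $L_k$ minor. Our result is the following.

\begin{theorem}\label{main}
There is a constant $C$ such that for every $k\ge2$, every graph $G$ with no $L_k$ minor satisfies $\td_2(G)\le Ck\log k$.
\end{theorem}

This is best possible up to the value of $C$, by an argument of Robertson, Seymour and Thomas~\cite{RST}. There are $n$-vertex graphs of treewidth $\Omega(n)$ and girth $\Omega(\log n)$. Since $L_k$ contains $\lfloor k/2\rfloor$ disjoint cycles, these graphs exclude $L_k$ for some $k=O(n/\log n)$. As $\tw(G)<\td_2(G)$, we obtain:

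\begin{corollary}
The maximum $2$-treedepth and the maximum treewidth of a graph with no $L_k$ minor are both $\Theta(k\log k)$.
\end{corollary}

The upper bound also holds for the cycle centered colorings of~\cite{HJMSW}. Together with the dimension bound proved there, it shows that posets whose cover graphs exclude $L_k$ as a minor have dimension $2^{O(k\log k)}$.

Even for treewidth, the best published bound we know of is $O(k^2)$~\cite{BBR,RT}. Linear bounds are known for some other excluded planar graphs~\cite{GHOR}, and $O(k\log k)$ is known for $k$ disjoint copies of a fixed planar graph~\cite{CHJR}. The qualitative theorem of~\cite{HJMSW} has been extended to wider grids by Rambaud~\cite{R} and to annotated graphs by Dumas et al.~\cite{D}.

The main step is to find a ladder with $\Omega(n/\log n)$ rungs in a tangle of order $n$. Such a ladder may occupy a constant fraction of the graph, so a greedy construction can destroy the tangle. We therefore pack many short ladders with built-in bypasses, and only afterwards join them by paths that are allowed to damage them. The deepest result we use is the linear grid theorem of Gorsky, Stamoulis, Thilikos and Wiederrecht~\cite{GSTW}. We also borrow ideas from well-linked decompositions~\cite{CC}, sublinear expanders~\cite{KS}, Montgomery's construction of small minors~\cite{M}, and the entropy analysis of the cut-matching game~\cite{KKOV}. We make no attempt to optimize $C$.

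Section~\ref{prelim} collects our tools, and Section~\ref{assemble} gives two ways of joining ladders. Section~\ref{atoms} proves a structure theorem in which a small loss is allowed, and Section~\ref{tight} removes the loss. Theorem~\ref{main} is proved in Section~\ref{colorings}.

\section{Preliminaries}\label{prelim}

Logarithms are binary, and we omit rounding where it does not matter. A ladder \emph{in} a graph is a minor model of a ladder. Its \emph{corners} are the four branch sets of its first and last rungs. The parameter $n$ is always sufficiently large. We put
\[
\lambda=\log\log n,\qquad E_i=\exp(\lambda^i),
\]
and write $x\lesssim y$ if $x\le E_2^{O(1)}y$. Every fixed power of $\log n$ is less than $E_2$, and every fixed power of $E_i$ is less than $E_{i+1}$. We write $E_2(x)$ for $\exp((\log\log x)^2)$.

\subsection*{Tangles}
A \emph{tangle} $\T$ of order $\theta$ in $G$ contains one of $(A,B)$ and $(B,A)$ for every separation of order less than $\theta$, in such a way that no three graphs $G[A]$ with $(A,B)\in\T$ cover $G$. We call $A$ a \emph{small side} of order $|A\cap B|$. The \emph{rank} of a vertex set is the least order of a small side containing it, or $\theta$ if there is none. This is the rank function of a matroid~\cite{RS10}, and \emph{independent} always refers to this matroid. Two tangles \emph{agree below $q$} if they contain the same separations of order less than $q$.

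We use the following standard facts freely.
\begin{itemize}
\item Two independent sets of size $j$ are joined by $j$ disjoint paths.
\item A tangle of a subgraph induces a tangle of $G$.
\item If $X$ has rank $x<\theta$, then $\T$ restricts to a tangle of order $\theta-x$ in $G-X$, and ranks drop by at most $x$.
\item If $j$ disjoint connected sets each have rank at least $j$, then choosing a vertex from each gives an independent set.
\end{itemize}
The second part of the next lemma follows a familiar argument; see~\cite{LS}.

\begin{lemma}\label{exits}
Let $\T$ be a tangle of order $\theta$ in $G$.
\begin{enumerate}
\item[(i)] If $X$ has rank $z\le\theta/4$, then there are a small side $A\supseteq X$ of order $z$ and $z$ disjoint paths from $X$ to an independent set of $G-A$. Each path has only its first vertex in $X$ and only its last vertex outside $A$.
\item[(ii)] If $Z$ is independent and $1\le m\le\theta/(4|Z|)$, then there are a small side $A$ of order $m|Z|$, disjoint connected sets $Q_z\subseteq A$ of rank at least $m$ with $z\in Q_z$, and disjoint sets $Y_z$ of $m$ neighbors of $Q_z$ $(z\in Z)$, such that $\bigcup Y_z$ is independent in $G-A$.
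\end{enumerate}
\end{lemma}
\begin{proof}
Let $(A,B)\in\T$ have order at most $\theta/4$, and put $S=A\cap B$. If a small side $C$ contains $S$, then $A\cup C$ is a small side whose order is at most that of $C$. If $S$ is independent, then the neighbors in $G-A$ of any $S'\subseteq S$ have rank at least $|S'|$ there, since otherwise we could replace $S'$ by a smaller separator. By Rado's theorem, $S$ then has a matching into an independent set of $G-A$.

For (i), choose $A\supseteq X$ of least order. Then $S$ is independent, and Menger's theorem links $X$ to $S$ inside $A$.

For (ii), start with $(Z,V(G))$ and $Q_z=\{z\}$. Enlarge $A$ as far as possible without increasing its order, and extend the sets $Q_z$ along a linkage to the new separator $S$. Every vertex of $S$ has a neighbor $v\notin A$, and $S\cup\{v\}$ is independent by maximality. So we can add a vertex to any prescribed $Q_z$, to $A$ and to $S$. Repeat until each $Q_z$ has $m$ vertices in $S$, and take the matching.
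\end{proof}

\subsection*{Suns}
The \emph{sun} $S(M,r)$ consists of $M$ disjoint copies of $L_r$, called \emph{rays}, with all $4M$ corners made pairwise adjacent. Its \emph{value} is $Mr$. If $G$ has a model of this sun and $|J|<M$, then the rays that miss $J$ lie in one component of $G-J$, the \emph{main component}. For a model of a square grid we define the main component in the same way, using rows. A tangle \emph{controls} a model \emph{below $q$} if for each of its separations $(A,B)$ of order less than $q$, the main component of $G-(A\cap B)$ lies in $B$. For $S(M,r)$, control means control below $M$ unless stated otherwise.

Put $q_0=10^4$. A tangle is \emph{$r$-rich} if it controls below $q_0$ a model of $S(q_0,r)$, or of a square grid of side at least $\max(q_0,\sqrt r)$. Concatenating rays shows that a tangle controlling a sun of value $r$ with at least $q_0$ rays is $\Omega(r)$-rich.

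The next lemma is a variant of the linking lemma for clique minors in~\cite{RS13}.

\begin{lemma}\label{sunlink}
Let $G$ have a model of $S(M,r)$, and let $|X|\le\sqrt M/2$. There is a separation $(A,B)$ of order at most $|X|$, with $X\subseteq A$ and the main component in $B$, with the following property. The graph $G[B]$ contains a connected set through each vertex of $A\cap B$ and a ladder with at least $Mr/2$ rungs, all disjoint, such that these sets and the four corners are pairwise adjacent.
\end{lemma}
\begin{proof}
Choose $(A,B)$ of least order $z$ with $X\subseteq A$ and the main component in $B$. Put $Z=A\cap B$ and work in $G[B]$. Initially, call a ray \emph{intact} if it misses $Z$. Take a maximum family of disjoint paths from $Z$ to distinct intact rays, each meeting intact rays only at its end. Suppose there are $f<z$ paths, ending in rays $R_1,\dots,R_f$. Declare these rays no longer intact, and extend the paths through them to new intact rays.

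We claim that the maximum is now larger than $f$. Otherwise Menger's theorem, with the intact rays contracted, gives a cut consisting of one element from each extended path. If the element on the $i$th path is its final ray, then $Z$ reaches $R_i$, and hence every intact ray outside the cut. So the cut consists of $f$ vertices, contrary to the choice of $(A,B)$.

Repeating this, we get $z$ paths, having used at most $2z+\binom z2\le M/2$ rays. Each path together with its final ray is one of the required sets. The unused rays concatenate to the required ladder.
\end{proof}

Marx, Seymour and Wollan~\cite[2.1]{MSW} proved the following. Let $|X|=j\le g$, and let $G$ have a model of a grid of side greater than $j(g+2j)$. If no separation of order less than $j$ has $X$ on one side and a row on the other, then $G$ has a model of the $g\times g$ grid in which the first $j$ branch sets of the first column each contain a vertex of $X$.

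\begin{lemma}\label{root}
Let $\T$ control below $7$ a model of $S(q_0/10,r)$, or of a grid of side at least $\max(q_0/10,\sqrt r)$. Every independent set $X$ with $4\le|X|\le6$ has a cyclic order with the following property. For any two disjoint pairs in $X$ that do not alternate, there is a ladder with $\Omega(r)$ rungs that has one pair in its first two corners, has the other pair in its last two, and avoids the rest of $X$. If two further vertices of $X$ are consecutive, they can be joined by a path disjoint from the ladder.
\end{lemma}
\begin{proof}
For a sun, the separation in Lemma~\ref{sunlink} belongs to $\T$. So it has order $|X|$, and $X$ is linked to its separator inside $A$. Any cyclic order works. For a grid, apply the result just quoted, use the order on the boundary, and let the ladder snake through the grid.
\end{proof}

Gorsky, Stamoulis, Thilikos and Wiederrecht~\cite{GSTW} proved that a graph with no $H$ minor and no $g\times g$ grid minor has treewidth $O(\mathrm{eg}(H)g+|V(H)|^{2304})$, where $\mathrm{eg}$ is the Euler genus. We need a version for tangles. Put $a=10^{-4}$.

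\begin{lemma}\label{sunorgrid}
Let $\T$ have sufficiently large order $\theta$, and let $q_0\le M\le\theta^a$. Then $\T$ controls a model of $S(M,\theta^a)$, or $\T$ is $\Omega(\theta^2/M^8)$-rich.
\end{lemma}
\begin{proof}
Let $W$ be independent of size $\theta/2$. Take a smallest minor $G'$ in which the vertices of $W$ remain distinct and any two subsets of $W$ of equal size remain linked. Then $\tw(G')=\Omega(\theta)$. The sun $S(16M^2,\theta^a)$ has Euler genus $O(M^4)$, so $G'$ contains this sun or a grid of side $\Omega(\theta/M^4)$ as a minor.

Put $q=M$ for the sun and $q=q_0$ for the grid, and suppose that $\T$ does not control the model below $q$. A small side of order less than $q$ contains fewer than $q$ vertices of $W$. Hence $G'$ has a separation $(A,B)$ of order less than $2q$ with $W\subseteq A$ and the main component in $B$. Choose one of least order. By Lemma~\ref{sunlink} or~\cite{MSW}, we can reduce $G'[B]$ to a clique on $A\cap B$, or to a grid of side $4q_0$ with $A\cap B$ in its first column. In either graph, any two disjoint subsets of $A\cap B$ of equal size can be linked avoiding the rest of $A\cap B$. So the subsets of $W$ remain linked, contrary to the choice of $G'$.
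\end{proof}

\subsection*{Partitions}
Let the edges of a graph have positive capacities $c$, and let $\partial X$ be the set of edges leaving $X$. Given a partition of the vertices into \emph{pieces}, let $\mu(v)$ be the total capacity of the edges at $v$ that join different pieces. We call $\mu(X)=\sum_{v\in X}\mu(v)$ the \emph{volume} of $X$. The volume of a piece is also called its \emph{size}; thus size measures the boundary, not the number of vertices.

A set $A$ is \emph{$\alpha$-linked}, where $\alpha\le1$, if every partition $(A_1,A_2)$ of $A$ is crossed by capacity at least $\alpha\min(\mu(A_1),\mu(A_2))$. Suppose that the capacity at each vertex is at most $\Delta$. Then deleting a set $J$ from such an $A$ leaves all but $O(\Delta|J|/\alpha)$ of its volume in one component. This defines \emph{the tangle of $A$} in $G[A]$, of order $\Omega(\alpha\mu(A)/\Delta)$.

The \emph{rounding} $R^*$ of a set $R$ is the union of the pieces with more than half their volume in $R$. If all pieces are $\alpha$-linked, then
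\begin{equation}\label{round}
\mu(R\triangle R^*)\le c(\partial R)/\alpha\qquad\text{and}\qquad c(\partial R^*)\le c(\partial R)/\alpha.
\end{equation}
In particular, if a union of pieces satisfies the definition of being $\beta$-linked for all partitions that split no piece, then it is $\alpha\beta/2$-linked. This remains true if the union is measured by weights smaller than $\mu$.

A \emph{frame} is a connected graph of maximum degree $\lesssim1$, with capacities $1\lesssim c(e)\le1$ and a set $W$ of $\Theta(n)$ \emph{terminals}, such that $|X\cap W|\lesssim c(\partial X)$ for every small set $X$. Here $X$ is \emph{small} if it contains fewer than half of the terminals. The small sets define a tangle of order $\gtrsim n$.

Let $E_2^{C}\le s\le n/E_2^{C}$ with $C$ sufficiently large. An \emph{$s$-partition} of a frame is a partition into small pieces of size at most $s$ that minimizes
\[
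\sum_A\mu(A)\,g(\mu(A)),\qquad\text{where } g(x)=2-1/\log(x+2),
\]
and subject to this has as many pieces as possible.

\begin{lemma}\label{partition}
An $s$-partition has the following properties.
\begin{enumerate}
\item[(P1)] Every piece is connected, and a piece of size $x\ge1$ is $\Omega(1/\log^2(x+2))$-linked.
\item[(P2)] If $U$ is a small union of pieces with $c(\partial U)\le s$, then $\mu(U)\le2c(\partial U)$. This applies to every union of pieces of volume at most $s$.
\item[(P3)] If all pieces are $\alpha$-linked with $\alpha\gtrsim1$, then every small set $R$ with $c(\partial R)\le\alpha s$ satisfies $\mu(R)\lesssim c(\partial R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $g$ increases from $1$ to $2$. Splitting a disconnected piece does not increase the sum, and merging $U$ cannot decrease it. This gives connectedness and (P2). If a piece splits into volumes $x_1\le x_2$ along a cut of capacity $y<x_1/2$, then minimality gives $4y\ge x_1(g(x)-g(3x/4))$. This proves (P1).

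For (P3), the set $R^*\setminus R$ is a union of subsets of pieces whose boundaries have total capacity $O(s)$. So it has $\lesssim s$ terminals, and $R^*$ is small. Now use \eqref{round} and (P2).
\end{proof}

Finally, we need a form of the Lov\'asz Local Lemma.

\begin{lemma}\label{lll}
Consider finitely many independent random subsets of a finite set. If each meets at most $1/8$ of a set among the others in expectation, then with positive probability they are pairwise disjoint.
\end{lemma}
\begin{proof}
Take a bad event for each pair of intersecting outcomes of two of the sets. The events involving a given set have total probability at most $1/8$. So the events on which a given event depends have total probability at most $1/4$, and the asymmetric Local Lemma applies.
\end{proof}

\section{Assembling suns}\label{assemble}

In this section and the next, all capacities are $1$. Our first construction works when paths are short on average.

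\begin{lemma}\label{routing}
Let $\T$ be a tangle of order $\theta$ in a graph $G$ of maximum degree $\Delta$. Let $V(G)$ be partitioned into sets, called atoms, each of rank at most $s$ and with at most $s$ outgoing edges. Suppose there are at most $b$ edges between atoms, where $b\ge\theta$. Put $N=\theta^2/(Csb\log^2\theta)$, where $C$ is a large constant.
\begin{enumerate}
\item[(i)] If $CM^2\le N$, then $\T$ controls a sun with $M$ rays and value $\Omega(N)$.
\item[(ii)] Suppose that some $N'$ atoms are $\alpha$-linked pieces whose own tangles are $r$-rich, and that their union has rank $z$, where $CN'\Delta/\alpha\le z\le\theta/4$. If $CM^2\le\min(N,z/s)$, then $\T$ controls a sun with $M$ rays and value $\Omega(r\min(N,z/s))$.
\end{enumerate}
In (ii), volumes may be inherited from a supergraph of $G$.
\end{lemma}
\begin{proof}
We first show that every independent set $Z$ with $|Z|\le N$ has a subset $Z^*$ of size at least $0.9|Z|$ on which every subcubic graph has a rooted model.

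Apply Lemma~\ref{exits}(ii) with $m=\lfloor\theta/(4|Z|)\rfloor$, and put $Y=\bigcup Y_z$. Every cut of $G-A$ has at least as many edges as its side with fewer vertices of $Y$ has vertices of $Y$. By the theorem of Leighton and Rao~\cite{LR}, we can therefore send flow $1/|Y|$ between all ordered pairs of $Y$ with edge congestion $O(\log\theta)$. A random flow path meets $\ell=O(b\log\theta/\theta)$ atoms in expectation. Let $Z^*$ consist of those $z$ for which the expectation is at most $10\ell$ when the path starts in $Y_z$.

For each required edge $zz'$, choose uniformly a vertex of $Y_z$, a vertex of $Y_{z'}$ and a common destination in $Y$, and take two corresponding random flow paths. Each atom is met by $O(s\log\theta/m)$ of these walks in expectation. So each walk shares atoms with $O(\ell s\log\theta/m)\le1/8$ others in expectation, and Lemma~\ref{lll} gives the model.

The sun $S(M,r)$ is a minor of a subcubic graph on $O(M^2+Mr)$ vertices, with at least $M$ vertices in each ray. Rays that contain $M$ independent vertices are controlled. This proves (i).

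For (ii), apply Lemma~\ref{exits}(i) to the union. At least $z/(2s)$ of the pieces each start at least $C\Delta/(2\alpha)$ paths. The starting vertices have $\mu\ge1$, so four of them are independent in the tangle of the piece. By Lemma~\ref{root}, they lie in the corners of a ladder with $\Omega(r)$ rungs in the piece. Apply the first part of the proof in $G-A$ to the other ends of these paths, for $\Omega(\min(N,z/s))$ pieces. For more than half of the pieces, all four ends lie in $Z^*$. Use half of these quadruples to form a clique minor of order $4M$, and join the other ladders into $M$ rays.
\end{proof}

The second construction needs no bound on the lengths of paths.

\begin{lemma}\label{network}
Let $\T$ be a tangle in a graph $G$ of maximum degree $\Delta\ge2$, and let $A_1,\dots,A_N$ be disjoint sets. Suppose that each $G[A_i]$ has a model of $S(M,r)$ controlled by $\T$, and that whenever $|J|<M$, all but $|J|/\alpha$ edges of $\partial A_i$ have an end in the main component of $G[A_i]-J$. If $M\ge(\Delta\log(2N)/\alpha)^C$ for a large constant $C$, then $\T$ is $\Omega(NMr)$-rich.
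\end{lemma}
\begin{proof}
We may assume that $N\ge4q_0$. Put $K=\lfloor\sqrt M/16\rfloor$ and contract each $A_i$ to a vertex. By control, these $N$ vertices are $K$-edge-connected. Double all edges and split off all other vertices, preserving local edge-connectivity~\cite{L}. The result has a spanning $2K$-edge-connected subgraph with at most $2KN$ edges. Lifting it back, we obtain an edge set $F$ that keeps the $N$ vertices $K$-edge-connected and gives them total degree at most $4KN$. So at least half of them have degree at most $8K$ in $F$.

For each such $A_i$, apply Lemma~\ref{sunlink} in $G[A_i]$ to the ends of the edges of $F$. In $G$, replace the resulting set $B\setminus A$ by one vertex, a \emph{hub}, adjacent to all of $A\cap B$. Deleting $j$ vertices other than hubs makes at most $j(\Delta+1/\alpha)$ edges of $F$ unusable. So the hubs are $\Omega(K\alpha/\Delta)$-element-connected, where the elements are the edges and the vertices other than hubs. Cheriyan and Salavatipour~\cite{CS} (see also~\cite{CK}) proved that $N$ terminals that are $j$-element-connected have $\Omega(j/\log N)$ element-disjoint Steiner trees. We thus have $\Omega(K\alpha/(\Delta\log N))$ such trees on the hubs.

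Next we build a spanning tree on the hubs in which each edge is represented by four paths, all these paths being element-disjoint. Let $U$ contain one hub from each component built so far, with $|U|\ge2$. An unused Steiner tree yields $\Omega(|U|/\Delta)$ element-disjoint paths that form a matching on $U$. To see this, move tokens from $U$ towards a root. At a hub, pair all but at most one. Where several meet at another vertex, pair two and discard the rest.

So $O(\Delta)$ unused trees give a multigraph on $U$ with maximum degree $O(\Delta)$ and large constant average degree. By a theorem of Kostochka and Pyber~\cite{KP}, such a multigraph has four parallel edges or a subdivision of $K_5$ on $O(\log N)$ vertices. Removing these one at a time, we find $\Omega(|U|/(\Delta\log N))$ disjoint pairs of hubs, each joined by four paths. After $O(\Delta\log^2N)$ rounds the spanning tree is complete. There are enough Steiner trees to do this $q_0$ times.

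Fix a root hub. Walk around each of the $q_0$ trees from the root, using two of the four paths in each direction. Lemma~\ref{sunlink} realizes all passages through hubs disjointly. It also lets us insert the ladder of each other hub into one of the tours, and we distribute these ladders evenly. At the root, the $4q_0$ ends become pairwise adjacent. This gives the required sun. Each of its rays contains rays of a given sun, so it is controlled by $\T$.
\end{proof}

\section{Long ladders or small atoms}\label{atoms}

\begin{theorem}\label{structure}
Let $G$ be a frame with unit capacities and tangle $\T$, and let $C_0$ be a constant. Either $\T$ is $nE_2$-rich, or there are a small set $D$ with $|\partial D|\le n/E_2^{C_0}$ and a partition of $V(G)\setminus D$ into connected small sets of size $\lesssim1$ and total volume $\lesssim n$.
\end{theorem}
\begin{proof}
Suppose that $\T$ is not $nE_2$-rich. Let $C$ be a large constant and put $E=E_2^C$. Until the last sentence of the proof, the constants hidden in $\lesssim$ do not depend on $C$. Choose $s_0<\dots<s_I$ with
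\[
s_I=n/E^2,\qquad s_i=s_{i+1}^{1-a/10},\qquad E^C\le s_0\le E^{2C}.
\]
Then $I=O(\lambda)$. Let $\Pp_0$ be an $s_0$-partition, and let $\Pp_{i+1}$ be chosen like an $s_{i+1}$-partition among the coarsenings of $\Pp_i$. By (P1) and \eqref{round}, all pieces of all these partitions are $\alpha$-linked, where $\alpha=(\log n)^{-O(I)}\gtrsim1$. Properties (P2) and (P3) hold for each $\Pp_i$.

Choose $M\lesssim1$ large enough for the applications of Lemma~\ref{network} below, and then a sufficiently large $t_*\lesssim1$. By Lemma~\ref{sunorgrid}, a piece of size $x\ge t_*$ is of one of two kinds. It is \emph{sunny} if its tangle controls a sun with $M$ rays and value $\gtrsim x^a$. Otherwise it is \emph{flat}, and its tangle is $r$-rich for some $r\gtrsim x^2$. By (P3), $\T$ controls these models too. A piece of $\Pp_i$ is \emph{big} if its size is at least $s_i/E$.

\begin{claim}\label{volume}
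Let $D$ be a union of pieces of $\Pp_i$ that includes all big flat ones, with $|\partial D|\le n$. Then the other pieces have total volume $b\lesssim ns_i^{1-a}$.
\end{claim}
\begin{proof}
Write $s=s_i$. By Lemma~\ref{network}, there are $\lesssim n/x^a$ sunny pieces with size in $[x,2x)$. So the sunny pieces have total volume $\lesssim ns^{1-a}$. Suppose that $b$ exceeds $ns^{1-a}$ by a sufficiently large power of $E_2$.

Divide the other pieces outside $D$ into $O(\lambda)$ classes, according to the size ranges $[0,t_*)$, $[t_*,t_*^2)$, $[t_*^2,t_*^4)$, and so on. Choose $j$ maximizing $1000^j$ times the volume of the $j$th class. This volume $v$ satisfies $v\gtrsim b$, and the later classes have total volume at most $v/999$. Delete the later classes, the sunny pieces and $D$.

Regard the remaining pieces as one \emph{cluster}. Split a cluster whenever some subfamily $S$ with at most half its volume has fewer than $\varphi\mu(S)/\log^2(2\mu(S))$ edges to the rest. Charging each cut to $S$ shows that $O(\varphi b)$ edges are cut in total. For a suitable $\varphi\gtrsim1$, the boundaries of the clusters therefore add up to at most $v/200$. By (P2), the clusters of volume at most $s$ have total volume at most $v/100$. Call a cluster \emph{good} if its volume exceeds $s$ and at least a fraction $v/(4b)$ of it belongs to the chosen class. The good clusters have total volume at least $v/2$.

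Consider a good cluster of volume $V$. It is $\alpha'$-linked with $\alpha'\gtrsim1/\log^2V$, and its pieces have size at most some $\sigma\le s/E$. If $V>n^4$, then Lemma~\ref{routing}(i) and (P3) show that $\T$ is $n^2$-rich. So $V\le n^4$, and the tangle of the cluster has order $\theta\gtrsim V$.

We claim that this tangle controls a sun with $M$ rays and value $\gtrsim V$. If the chosen class is the first, then $\sigma\lesssim1$ and Lemma~\ref{routing}(i) applies. Otherwise the class consists of flat pieces with sizes in a range $[t,t^2)$, and we may take $\sigma\le t^2$. Select some of them, with total volume $\gtrsim V$ but at most $\theta/4$. Their union has rank $\gtrsim V$, and their number is at most $V/t_*$. As $V/\sigma\ge E$, Lemma~\ref{routing}(ii) applies and gives value $\gtrsim t^2V/\sigma\ge V$.

By (P3), $\T$ controls all these suns. Apply Lemma~\ref{network} to the good clusters in a suitable dyadic range of volumes. It shows that $\T$ is $r$-rich for some $r\gtrsim b$, a contradiction.
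\end{proof}

We now construct small sets $D_I\subseteq\dots\subseteq D_0$ such that $D_i$ satisfies the hypothesis of Claim~\ref{volume} for $\Pp_i$. A big flat piece of $\Pp_I$ would by itself make $\T$ $nE_2$-rich, so we take $D_I=\emptyset$.

Given $D_{i+1}$, put $s=s_{i+1}$. Mark the pieces of $\Pp_{i+1}$ outside $D_{i+1}$ that contain a big flat piece of $\Pp_i$. By (P2), a marked piece has size at least $s_i/(2E)$. By Claim~\ref{volume}, there are therefore $\lesssim nEs^{-0.9a}$ marked pieces. A small side of bounded order in the tangle of a marked piece is a small set with boundary $\lesssim1$. By (P3), it is also a small side within the flat piece. Hence the tangle of a marked piece is $r$-rich for some $r\gtrsim s^{2-a/5}/E^2$.

Suppose that the union of the marked pieces has rank at least $n/E$ in $G-D_{i+1}$. Take a subfamily whose union has rank between $n/E$ and $2n/E$, and apply Lemma~\ref{routing}(ii) in $G-D_{i+1}$ with $q_0$ rays. By Claim~\ref{volume}, we may take $N\gtrsim ns^{a-2}$. We obtain value
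\[
\gtrsim ns^{a-2}\cdot s^{2-a/5}/E^2=ns^{0.8a}/E^2 .
\]
If $N$ is too small for the lemma to apply, then a single flat piece already gives richness of this order. In both cases $\T$ is $nE_2$-rich, a contradiction.

So the marked pieces lie in a small side of order less than $n/E$. Round it with respect to $\Pp_{i+1}$ and add it to $D_{i+1}$ to obtain $D_i$. The boundary and the number of terminals both grow by $\lesssim n/E$. Finally, $D_0$ and the pieces of $\Pp_0$ outside it satisfy the theorem.
\end{proof}

The cut-matching game of Khandekar, Rao and Vazirani~\cite{KRV} gives the following. Let $W$ be a set of even size in which any two complementary halves are linked. Then there are $O(\log^2|W|)$ such linkages whose matchings form a multigraph on $W$ of edge expansion $\Omega(1)$. We call these \emph{expanding linkages}.

\begin{corollary}\label{crude}
A tangle of order $n$ is $nE_2$-rich, or controls a sun with $n^{1/10}$ rays and value $\gtrsim n$.
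\end{corollary}
\begin{proof}
The union of expanding linkages for an independent set of size $n/2$ is a frame. Apply Theorem~\ref{structure}, and then Lemma~\ref{routing}(i) after deleting $D$.
\end{proof}

\section{Ladders in tangles}\label{tight}

We now prove the sharp bound for tangles. Section~\ref{colorings} needs it for several tangles at once.

\begin{theorem}\label{tangles}
Let $H_1,\dots,H_N$ be disjoint subgraphs of $G$, where $H_i$ has a tangle of order $n_i\ge n/\log^2n$ and $n=\sum n_i$. If the induced tangles of $G$ agree below $n/\log^7n$, then they are $\Omega(n/\log n)$-rich.
\end{theorem}

The proof occupies this section.

\subsection{Capacities}
Choose an independent set $W_i$ of even size about $n_i/2$ in each $H_i$, and put $W=\bigcup W_i$. Take expanding linkages for $W_i$ in $H_i$, and a linkage of $n/\log^7n$ paths from $W_1$ to each other $W_i$. Give each of these linkages weight $1/\log^2n$.

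For each $i$, and each $j\ge0$ with $2^j\le2\sqrt n$, we add further linkages in $H_i$, said to have \emph{scale $j$}. Call $U\subseteq W_i$ \emph{trapped} if $|U|\le2^j$ and at most $|U|/10$ paths of scale $j$ have exactly one end in $U$. Suppose that disjoint trapped sets cover at least $|W_i|/(100(j+1)^2)$ vertices. Choose such a family whose union $X$ has at most $|W_i|/2$ vertices, and add a linkage from $X$ into $W_i\setminus X$. Repeat as long as possible.

This stops after $O((j+1)^3)$ steps. Indeed, start a particle at each $u\in W_i$. At each step, let it cross the new matching edge at its position, if there is one, with probability $1/2$. Let $p_{uv}$ be the probability that it is at $v$, and put
\[
\sigma=2^{-j}/10,\qquad \Phi=-\sum_{u,v}p_{uv}\ln(p_{uv}+\sigma).
\]
Then $|\Phi|=O((j+1)|W_i|)$. The function $-p\ln(p+\sigma)$ has second derivative at most $-1/(p+\sigma)$. So averaging two entries $p$ and $p'$ increases $\Phi$ by at least
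\[
\frac{(p-p')^2}{4(p+p'+\sigma)}\ge\frac{p-3p'-\sigma}{4}.
\]
The matrix $(p_{uv})$ is doubly stochastic, so at most $|U|/20$ of the mass starting in a trapped set $U$ has left it. Summing over $u,v\in U$, and over the chosen sets $U$, shows that a step increases $\Phi$ by $\Omega(|X|)$. The bound follows.

Give each linkage of scale $j$ weight $(j+1)^{-5}$. Let $G_0$ be the union of all our linkages. Let $c(e)$ be the total weight of the linkages using $e$, divided by a constant so that the capacity at each vertex is at most $1$. Then $G_0$ is a frame in which small sets satisfy $|X\cap W|\le|\partial X|\log^{O(1)}n$. Moreover:
\begin{enumerate}
\item[(S)] If each $W_i$ is partitioned into sets of size at most $\sqrt n$, then half of $W$ lies in sets $U$ such that every cut of $G_0\cap H_i$ between $U$ and $W_i\setminus U$ has capacity $\Omega(|U|/\log^5(2|U|))$.
\end{enumerate}

\subsection{Atoms and pieces}
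Apply Theorem~\ref{structure} to $G_0$ with unit capacities. We may assume that the second outcome holds, and we call its sets \emph{atoms}. The \emph{weight} of an atom is its number of outgoing edges plus its number of terminals; it is $\lesssim1$. Split the family of atoms repeatedly along cuts of conductance less than $\varphi$ with respect to these weights. For a suitable $\varphi\gtrsim1$, this cuts at most $n/E_2^2$ edges. So one resulting family contains all but $n/E_2$ terminals. Its union $G_1$, with capacities $c$, is a frame. From now on we work in $G_1$. Its graph of atoms has conductance $\gtrsim1$ and total weight $\lesssim n$.

From now on, \emph{pieces} and $\mu$ refer to a fixed $E_{30}$-partition of $G_1$. All pieces are $\alpha$-linked for some $\alpha\gtrsim1$. So (P3) gives
\begin{equation}\label{nojunk}
\mu(R)\lesssim c(\partial R)\quad\text{for every small $R$ with }c(\partial R)\le E_{20}.
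\end{equation}
Hence each atom has volume $\lesssim1$ and meets $\lesssim1$ pieces, and the total volume $b$ satisfies $b\lesssim n$. A connected set of volume at least $E_4$ contains at least $E_3$ edges between atoms. Also, a sun with $q_0$ rays, each of volume at least $E_4$, is controlled by the given tangles.

Apply (S) to the intersections of the pieces with the sets $W_i$. The at most $n/E_2$ edges of $G_0$ leaving $G_1$ are negligible, so $\sum_A\mu(A)\log^5(\mu(A)+2)=\Omega(n)$. Choose $t\ge0$ maximizing $v\log^7(t+2)$, where $v$ is the volume of the pieces of size at least $t$. Let $t_0$ be a large constant. If $t<t_0$, replace $t$ by $0$ and $v$ by $b$. In either case,
\begin{equation}\label{tail}
v=\Omega\bigl(n/\log^7(t+2)\bigr),\qquad\gamma:=v/b\ge1/\log^7(t+2),\qquad\log(t+2)\le\lambda^{O(1)}.
\end{equation}

\begin{claim}\label{ports}
Let $A$ be a piece of sufficiently large size $x$, and let $\log^3x\le\omega\le x$. Then $A$ can be partitioned into $\lceil x/\omega\rceil$ connected sets, called \emph{ports}, each of volume $O(\omega\log x)$.
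\end{claim}
\begin{proof}
Take $m=\lceil x/\omega\rceil$ independent vertices in the tangle of $A$ as sinks, and give each vertex $u$ demand $\mu(u)/\omega$. A set $J$ of fewer than $m$ vertices separates volume $O(|J|\log^2x)\le\omega|J|$ from the sinks. So the demands can be routed with vertex congestion $1$. Chen et al.~\cite{Conf} proved that any such flow to $m$ sinks can be replaced by a flow along disjoint trees rooted at the sinks, with congestion at most $1+\ln m$. These trees are the ports.
\end{proof}

\subsection{Wiring}
\begin{claim}\label{wiring}
Suppose that each of $K$ \emph{sites} has $m$ candidate \emph{stems}. A stem is a connected set that meets at most $\kappa$ atoms and contains a connected \emph{outlet} of volume at least $E_4$. Suppose that all $Km$ outlets are disjoint, and let $P$ be a set meeting at most $K\kappa$ atoms.

Then we can choose a stem for each site and discard $O(K\kappa/m)$ sites so that the following holds. For every graph of maximum degree at most $10q_0$ on the remaining sites, the stems of adjacent sites can be joined by disjoint paths. Each path meets $\lesssim1$ atoms, avoids $P$, and has no inner vertex in a chosen stem.
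\end{claim}
\begin{proof}
Fix $E_3$ edges between atoms in each outlet. Consider the lazy random walk on the atoms, with loops added so that degrees equal weights. By Cheeger's inequality, after some $\ell\lesssim1$ steps its distribution is pointwise within a factor $1\pm0.1$ of the stationary one.

Choose the stems independently and uniformly. For each site, start a walk of length $\ell$ at an end of a random one of the fixed edges in its outlet. By stationarity, each atom is visited $\lesssim1/(mE_3)$ times in expectation. So the expected number of walks that visit an atom meeting $P$ or the stem of another site is at most $K\kappa/m$. Fix stems for which this holds, and discard the sites whose walk does so with probability more than $1/100$.

For each required edge, take walks from its two sites, conditioned to end at the same atom and to have no such visits. The conditioning increases the probability of each walk by a factor of at most $3$. Each atom is now visited $\lesssim1/E_3$ times in expectation. By Lemma~\ref{lll}, the walks for different edges can be chosen disjoint. Inside each pair of walks, take a shortest path between the two stems.
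\end{proof}

\subsection{Large pieces}
Suppose first that the pieces of size at least $E_6$ have volume at least $v/1000$. By \eqref{tail}, for some $x\ge E_6$ there are $N'\ge n/(x\lambda^{O(1)})$ pieces with size in $[x,2x)$. Claim~\ref{ports} with $\omega=4E_4$ gives each of them $\Omega(x/(E_4\log x))$ ports of volume at least $E_4$. In total, only $\lesssim n/E_5$ ports meet more than $E_5$ atoms. So half of these pieces have $4E_5^2$ ports that have volume at least $E_4$ and meet at most $E_5$ atoms. Give each such piece four sites, with disjoint lists of these ports as stems and outlets. Apply Claim~\ref{wiring}, and drop the few pieces that lose a site.

Call half of the remaining pieces \emph{main}, and join their sites by a matching to the sites of the other half. Thus each main piece has a quadruple of auxiliary sites. Arrange the quadruples in $q_0$ sequences of equal length. Join two auxiliary sites if they lie in the same or in consecutive quadruples, or if both lie in quadruples at ends of sequences. Take the paths given by Claim~\ref{wiring}.

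The union of the atoms on these paths has boundary and volume $\lesssim N'$. So in half of the main pieces, the vertices of the paths have rank at most $E_3$. In such a piece, delete them, except for the four ends in its stems. The stems are intact and have rank at least $E_4/\lambda^{O(1)}-E_3$, so the four ends are independent. By Corollary~\ref{crude} and Lemma~\ref{root}, they lie in the corners of a ladder with at least $x/E_2(x)^{O(1)}\ge x/\sqrt{\log n}$ rungs.

The auxiliary stems let us concatenate these ladders, whatever the order of their corners, and skip the other main pieces. We obtain a controlled sun of value $\Omega(N'x/\sqrt{\log n})\ge n/\log n$, as required.

\subsection{Small pieces}
We may now assume that the pieces of size at least $E_6$ have volume less than $v/1000$.

Put $t_1=\max(t,t_0)^{1/2}$, and call a piece \emph{plain} if its size is less than $t_1$. Divide every other piece, of size $x$, into ports with $\omega=\sqrt x$. By Corollary~\ref{crude}, it is of one of two kinds. It is \emph{rich} if its tangle is $x\sqrt{E_2(x)}$-rich. Otherwise it is \emph{sunny}, and its tangle controls a sun with at least $x^{0.09}$ rays and value at least $x/E_2(x)^{O(1)}$. The \emph{price} of a plain, rich or sunny piece is $t_1$, $x$ or $x^{0.96}$, respectively.

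During the construction, pieces become \emph{dead} and ports become \emph{spent}. Initially, a piece is dead if its size is at least $E_6$ or it meets more than $E_7$ atoms. A port in a piece of size $x$ is initially spent if its volume is less than $x^{1/4}$. These ports have total volume at most $2bt_1^{-1/4}\le v/1000$, and the pieces meeting many atoms have negligible volume. An edge between pieces is \emph{live} if neither end is in a dead piece or a spent port.

A \emph{use} of a piece specifies at most eight ends of live edges, divided into groups, and asks for disjoint connected sets containing the groups. Different groups must lie in different ports, and in a plain piece there is only one group. A plain or rich piece dies when first used, and we fulfil its use immediately. Uses of a sunny piece are fulfilled at the end. Their ports become spent, and the piece dies after $x^{0.04}$ uses. A use may also \emph{claim} a sunny piece, which then dies: it asks for four vertices in different ports to be joined to the corners of a ladder with $x/E_2(x)^{O(1)}$ rungs.

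All uses of a sunny piece can be fulfilled together. Indeed, apply Lemma~\ref{sunlink} to all specified vertices. The side $A$ has volume less than $x^{1/4}$, so each specified vertex can follow its own port to $A\cap B$. Different groups follow disjoint paths, and the lemma completes the connections in $B$.

Our \emph{expense} is the sum of the prices of all uses, plus the sizes of the pieces that we claim or deliberately kill. The volume that becomes dead or spent is at most a constant times the expense.

A \emph{blob} is a rooted tree of pieces, joined by live edges, of depth $O(\lambda^{25})$. Each piece has volume $\gtrsim1$, and each living piece has size less than $E_6$ and $\lesssim E_6$ neighbors. In particular, a blob can be trimmed to any smaller volume, up to an error of $E_6$. A \emph{configuration} consists of four blobs and a set of pieces called its \emph{body}, all disjoint, with one use of each piece of the body. Together with live edges, these uses form two disjoint rails from the roots of blobs $1,2$ to the roots of blobs $3,4$, and a sequence of rungs between them.

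A \emph{gadget} is a configuration with blobs of volume about $E_{10}$, whose body is divided into $\Theta(E_9)$ \emph{items} and a \emph{core} of at most $E_9\log^6n$ pieces. Each item carries between $E_{11}/2$ and $E_7E_{11}$ rungs. If any items are deleted, the rest still forms two such rails with all rungs of the other items.

\begin{claim}\label{gadget}
If the dead and spent volume is at most $v/200$, then there is a gadget such that, if it has $y$ rungs, using it and killing its core and blobs has expense $O(y\log n/\log^7(t+2))$.
\end{claim}

We first deduce Theorem~\ref{tangles}. Apply the claim as long as possible. The total expense is then $\Omega(v)$, so by \eqref{tail} the gadgets have $\Omega(n/\log n)$ rungs in total. All cores and blobs are pairwise disjoint.

Make each blob a site. Cut its tree into $m=E_{10}/(2E_7)$ or more disjoint subtrees of volume between $E_4$ and $E_7$. These are the outlets. A stem is the union of the pieces in an outlet and on its path to the root, so it meets at most $E_8$ atoms. Apply Claim~\ref{wiring} with $\kappa=E_8E_9$, taking $P$ to be the union of the cores. The numbers of rungs of different gadgets differ by a factor $O(E_7)$, so the gadgets that lose a site carry a negligible fraction of the rungs. Use the sites of $q_0$ gadgets to form a clique minor of order $4q_0$. Join the other gadgets into $q_0$ rays with nearly equal numbers of rungs.

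The paths and stems avoid all cores and meet $O(E_8)$ pieces per gadget. Each piece is used by at most $E_6$ items. Delete every item that uses one of these pieces. This loses $O(E_6E_7E_8E_{11})$ rungs per gadget on average, out of $\Omega(E_9E_{11})$. Fulfilling the remaining uses gives a controlled sun of value $\Omega(n/\log n)$.

\begin{proof}[Proof of Claim~\ref{gadget}]
\textbf{Step 1: an expanding cluster.}
Start with one cluster consisting of all living pieces. For a subfamily $S$ of a cluster of volume $V$, let $e(S)$ be the capacity of the live edges from $S$ to the rest of the cluster. Put $\gamma'=\varepsilon\gamma\log V/\log n$ for a small constant $\varepsilon$. Repeatedly apply the first applicable rule:
\begin{enumerate}
\item[(a)] discard $S$ if $\mu(S)\le E_{30}$ and $e(S)<\mu(S)/10$;
\item[(b)] split off $S$ if $\mu(S)\le V^{0.9}$ and $e(S)<\gamma'\mu(S)$;
\item[(c)] split off $S$ if $\mu(S)\le V/2$ and $e(S)<\mu(S)/\log^3n$.
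\end{enumerate}
Charge each split to $S$. Whenever a piece is charged in (b), $\log V$ drops by a factor $0.9$. So the splits cut capacity $O(\varepsilon\gamma b+b/\log^2n)\le v/200$.

The \emph{defect} of a piece in a cluster is the capacity of its outgoing edges that are not live edges within the cluster. The total defect is initially at most $v/100$, and splits add at most $v/100$. By (P2), a set discarded in (a) has defect at least $0.4\mu(S)$, so discarding it lowers the total by at least $0.3\mu(S)$. Hence we discard volume at most $v/15$. Some final cluster $H$, of volume $V>E_{30}$, therefore has volume at least $\gamma V/2$ in pieces of size at least $t$. Fix $V$ and $\gamma'$ for this cluster. Note that $1/\gamma'\le\log^2n$.

Call a family of pieces \emph{$\delta$-expanding} if, within it, $e(S)\ge\delta\mu(S)$ whenever $\mu(S)\le E_{30}$, and $e(S)\ge\delta\gamma'\mu(S)$ whenever $\mu(S)\le V^{0.9}$. After deleting a subfamily $F$, we can \emph{prune} a further volume $O(\mu(F)/(\delta\gamma'))$ so that the rest is $\delta/3$-expanding. Indeed, deleting a violating set $S$ lowers the boundary of the deleted part by at least $\delta\gamma'\mu(S)/3$. We will never nest more than three prunings, so $\delta=1/270$ serves throughout.

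Put $p_0=\max(1,t^{0.96})$. Choose the largest $i$ such that the pieces of $H$ with price at least $p=2^ip_0$ have volume at least $V^{0.8}/E_3^i$. Here $i=O(\lambda^6)$. Delete the pieces with price at least $2p$, prune, and call the result $H$ again. All its prices are less than $2p$, and the pieces with price at least $p$ have volume at least $2V^{0.7}$.

If $p\ge t_1^{3/2}$, these pieces are rich or sunny. Call those of the kind with larger total volume \emph{sources}. Each source has size at least $p$, while all ports and plain pieces of $H$ have volume at most $p^{2/3}$. Otherwise $t=0$ and all pieces of $H$ have bounded size. In this \emph{bounded case}, a source is any connected family of pieces with volume between $C_1$ and $2C_1$, for a constant $C_1$ much larger than these sizes.

We construct configurations of successive \emph{levels} $j\le3\lambda^{11}$. Their bodies have volume at most $E_{12}$. Their blobs have volume at most $E_{26}$ and at least $E_{25}/E_{13}^{10j}$, which exceeds $E_{24}$. We show:
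\begin{enumerate}
\item[($\ast_j$)] If $\mu(F)\le V^{1/2}/E_3^j$, then $H-F$ contains a configuration of level $j$.
\end{enumerate}
Note that $V^{1/2}/E_3^j\ge V^{0.45}$. In each step, $H'$ denotes the result of deleting $F$ from $H$ and pruning.

\medskip
\textbf{Step 2: level $0$.}
There is a source $X$ in $H'$; let $x$ be its volume. We can partition $H'$ into blobs of volume between $E_{25}$ and $E_{26}$. To do so, take a maximal family of disjoint trees of volume at least $E_{25}$ and depth $O(\lambda^{25})$, attach all other pieces by shortest paths, and cut up the resulting trees. Expansion bounds the depth.

Give each live edge capacity $10c(e)/(\delta x)$ and cost $1$. Put $\ell=\lambda^{28}$, and let each blob disjoint from $X$ absorb at most $1/(100\ell)$. Among the flows from $X$ of value at most $5$ in the graph of pieces, take one maximizing $\ell\cdot\text{value}-\text{cost}$.

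Its value is $5$. Indeed, a set containing $X$, of volume at most $E_{30}$, has outgoing capacity at least $10$. So at least half of this capacity remains in the residual network. Residual balls around $X$ therefore grow by a factor $1+\Omega(1)$ per step, and reach volume $E_{27}$ in fewer than $\ell$ steps. By then they contain a piece of a blob that can absorb more. If the value were less than $5$, we could improve the flow.

The cost is at most $5\ell$. So at most $5(\ell+1)$ blobs are met by more than one unit of flow, and together they absorb less than one unit. Call the other blobs disjoint from $X$ \emph{light}, and stop every flow path at its first light blob. At least four units remain. Each port and each plain piece carries at most one unit, since its volume is much smaller than $x$.

Now regard the ports, plain pieces and light blobs as vertices of capacity $1$, with the ports of a piece pairwise adjacent at cost $0$. By integrality of minimum cost flows, there are four disjoint paths from $X$ to distinct light blobs, of total cost at most $5\ell$. We may assume that each path visits each piece at most once, and visits $X$ only at the start. These paths define the uses. In a rich piece, the entry vertices lie in distinct unspent ports and so are independent, as are the exit vertices. We link entries to exits in some order, which still leaves four disjoint paths to the four blobs.

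A rich source gives a ladder by Lemma~\ref{root}, and a sunny source is claimed. In both cases we take a number of rungs that is
\begin{equation}\label{reward}
\Omega\bigl(p\sqrt{E_2(p)}\bigr)\quad\text{and at least}\quad x/\sqrt{\log n},
\end{equation}
but at most $x^2$. In the bounded case, we kill $X$ and merely join the four paths by a tree in it. Then level $0$ has this tree in place of rails and rungs.

\medskip
\textbf{Step 3: doubling.}
Assume ($\ast_j$), and let $\mu(F)\le V^{1/2}/E_3^{j+1}$. Repeated use of ($\ast_j$) gives $V^{0.3}$ disjoint configurations in $H'$. In each, trim the blobs so that their volumes decrease by factors of about $E_{13}$ from blob $1$ to blob $4$.

For each configuration, grow a ball in $H'$ from blob $1$, avoiding its own body and its other blobs. The avoided volume is negligible, so the ball reaches volume $V^{0.9}$ within $O(\log V/\gamma')=O(\log n/\gamma)$ steps. Some piece lies in $V^{0.2}$ of these balls. Keep that many of these configurations, each with a \emph{first path} from the root of blob $1$ to this piece.

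Delete all first paths from $H'$ and prune. This removes volume at most $V^{0.2}E_8$. So for half of the configurations, half of blob $2$ survives. Grow balls from the surviving parts, each avoiding its own body and its own blobs $3$ and $4$. We obtain $V^{0.1}/2$ configurations with \emph{second paths} from the root of blob $2$ to a common piece. Outside its own blob $2$, a second path avoids all first paths.

Each path has at most $\log^2n$ pieces. So there are two configurations such that the paths of neither meet the body or blobs of the other. Their first paths contain one connection between them, and their second paths contain a disjoint one. Joining the rails gives a configuration of level $j+1$, whose blobs are the old blobs $3$ and $4$ of both. It has all the rungs of both, and the new uses have expense $O(p\log n/\gamma)$.

In the bounded case, the first doubling joins two trees. Take the path between blobs $3$ and $4$ in each tree as a rail. The connection between the trees gives one rung.

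\medskip
\textbf{Step 4: bypasses.}
Double until the configuration contains between $E_{11}$ and $2E_{11}$ sources. Its body will be an item. We now spend one level on adding a bypass.

By the bounds on depth and degree, a blob of volume $\beta$ has two disjoint subtrees, each consisting of a piece and all its descendants, of volume at least $\beta/E_{13}$. Add the paths from the root to these subtrees to the body. This gives eight blobs, which we trim so that their volumes decrease by factors of about $E_{13}$. Arrange that the two largest come from the old blobs $1$ and $3$, and the next two from the old blobs $2$ and $4$.

Join the two largest by a path of $O(\log^4n)$ pieces that avoids the body and the six smaller blobs. This is possible because balls grow to volume $V^{0.9}$ as before, and then beyond $V/2$ by rule (c); the volume deleted from the original cluster is at most $V^{0.81}$. Join the next two blobs in the same way. The four remaining blobs are now connected by two rails whether or not the item is present.

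Finally, double until there are between $E_9$ and $2E_9$ items, and trim the blobs to volume about $E_{10}$. This is a gadget, and all the stated bounds on levels and volumes hold. Its expense per source is $O(p\log n/\gamma+x)$, since killing the core and the blobs is negligible.

In the bounded case, this is $O(\log n)$ per rung, and $t=0$. Otherwise $p\ge t^{3/4}$, so $\sqrt{E_2(p)}=\Omega(\log^{14}(t+2))$, and the required bound follows from \eqref{tail} and \eqref{reward}.
\end{proof}

This completes the proof of Theorem~\ref{tangles}.

\section{$2$-connected centered colorings}\label{colorings}

As in~\cite{HJMSW}, we extend a rooted ladder into smaller and smaller $2$-connected subgraphs. The point is that each rung now lowers the $2$-treedepth by only $O(\log k)$.

\begin{lemma}\label{step}
There is a constant $C$ such that the following holds for all large $k$. Let $G$ be $2$-connected, with no $L_k$ minor and with $\td_2(G)\ge Ck\log k$, and let $x_1,x_2$ be distinct vertices. Then for some $s\ge1$, there are a $2$-connected subgraph $B$ with $\td_2(B)\ge\td_2(G)-Cs\log k$, two disjoint $\{x_1,x_2\}$--$V(B)$ paths, and $s$ disjoint rungs between these paths that avoid $B$ and meet both paths in the same order.
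\end{lemma}
\begin{proof}
A \emph{cell} is a $2$-connected subgraph $B$, and its \emph{depth} is $\td_2(G)-\td_2(B)$. Deleting a vertex lowers $\td_2$ by at most one, and $\td_2$ is attained on a block~\cite{HJMSW}. Hence $B-J$ contains a cell whose depth exceeds that of $B$ by at most $|J|$. All depths below are $O(k\log k)$, so these blocks are indeed $2$-connected.

The \emph{cost} of $B$ is the least $j$, possibly infinite, such that $B$ contains two disjoint cells of depth at most $\operatorname{depth}(B)+j$. If the cost exceeds $3\theta$, then $B$ has a tangle of order $\theta$: orient each separation towards the cells of depth at most $\operatorname{depth}(B)+3\theta$ that avoid its separator.

By the Erd\H{o}s--Szekeres theorem,
\begin{equation}\label{es}
\text{fewer than $k^2$ disjoint cells meet both of two given disjoint paths.}
\end{equation}

\begin{claim}\label{descent}
Let $r=O(k)$ be sufficiently large. Every cell $B$ contains one of the following families of disjoint cells, all of depth at most $\operatorname{depth}(B)+O(r\log k)$:
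\begin{enumerate}
\item[(A)] $k^5$ cells;
\item[(B)] at most $\log r$ cells $B_i$ of cost greater than $3\theta_i$, where $\theta_i\ge2r$ and $r\log r\le\sum\theta_i\le2r\log r$.
\end{enumerate}
\end{claim}
\begin{proof}
Maintain a family of $m$ disjoint cells, starting with $B$. If no subfamily satisfies (B), then the costs that exceed $6r$ add up to $O(r\log r)$. Replace the family by splitting each of its $\lceil2m/3\rceil$ cheapest cells into two. The depth grows by $6r+O(r\log r/m)$, and $m$ grows by a factor of at least $4/3$. After $O(\log k)$ rounds we have (A).
\end{proof}

Fix a small constant $\varepsilon$ and then a large constant $r_0$. For $r\ge r_0$, put $q=q(r)=r/\log^3r$. An \emph{$r$-state} is a cell $B_0$ of depth at most $C_2r\log k$ and cost greater than $3r$, whose tangle $\T$ of order $r$ in $G$ satisfies:
\begin{enumerate}
\item[(R)] for every set $U$ of rank at most $q$, the restriction of $\T$ to $G-U$ is $\varepsilon r$-rich.
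\end{enumerate}
Here $C_2$ is a large constant. By (R), an $r$-state has $r=O(k)$.

Apply Claim~\ref{descent} to $G$ with parameter $r_0\log r_0$. In case (A), take two internally disjoint $x_1$--$x_2$ paths. By \eqref{es}, one of the cells avoids one of them, say $P$. Link $x_1,x_2$ to this cell. A subpath of $P$ is a rung, so the lemma holds with $s=1$. In case (B), Theorem~\ref{tangles} shows that any of the cells is an $r_0$-state. It remains to show that an $r$-state yields either a $2r$-state or the conclusion of the lemma with $s=\Omega(r)$.

\medskip
\textbf{Protecting the roots.}
As $G$ is $2$-connected, $\{x_1,x_2\}$ is independent in $\T$. Lemma~\ref{exits}(ii) gives a small side $A$ of order $O(q)$ that contains disjoint connected sets $Q_1\ni x_1$ and $Q_2\ni x_2$ of rank at least $20q$. Call a cell \emph{eligible} if it avoids $A$, has rank at least $2$ in $G-A$, and has depth at most $3C_2r\log k$. Call it \emph{light} if its rank in $G$ is at most $q/2$.

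We use the following observation. Suppose that $X\cup Y'$ is independent in a tangle of $G-U$, and that a set $Y\subseteq U$ is matched to $Y'$, where $X\cap Y'=\emptyset$. Then $X\cup Y$ is independent in the graph obtained from $G-U$ by adding $Y$ and the matching.

Suppose there is a light eligible cell $B'$. Apply Lemma~\ref{exits}(i) to it in $G-A$, keep two of the paths, and apply Lemma~\ref{exits}(ii) to their last vertices. Enlarge $A$ by the resulting small sides. It still has order $O(q)$, and it contains $B'$. It also contains connected sets $Q_3,Q_4$ of rank at least $20q$, disjoint from each other and from $Q_1,Q_2,B'$, with disjoint edges $uu'$ and $vv'$ from $B'$ to $Q_3$ and $Q_4$.

Suppose there is also a light cell $B$ that is eligible for the new $A$. Put $U=V(B)\cup V(B')$. Then $x_1,x_2,u',v'$ are independent in $G-U$. We claim that two vertices $y_1,y_2$ of $B$ can be matched to neighbors that extend this independent set. Otherwise, by Rado's theorem, there are a set $J\subseteq V(B)$ and a small side of $G-U$, of order at most $5-|J|$, containing these four vertices and all neighbors of $B-J$ in $G-U$. Its separator meets each $Q_i$. So $B$ has rank at most $1$ in $G-A$, a contradiction.

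By (R), Lemma~\ref{root} applies to $x_1,x_2,u,v,y_1,y_2$. If $\{y_1,y_2\}$ or $\{u,v\}$ does not alternate with $\{x_1,x_2\}$, we obtain the required ladder to $B$ or to $B'$. Otherwise we may assume that $y_1,u$ lie on one arc between $x_1$ and $x_2$, and $y_2,v$ lie on the other. Take the ladder from $\{x_1,x_2\}$ to $\{y_1,u\}$, and extend it from $u$ through $B'$ to $v$, and on to $y_2$. Again we are done.

We may therefore assume that \emph{no eligible cell is light}.

\medskip
\textbf{A sufficient condition.}
It is enough to find an eligible cell $B$ and a tangle $\T'$ of $G-B$ such that $\T'$ induces $\T$ below $7$, satisfies the hypothesis of Lemma~\ref{root} with $\Omega(r)$ in place of $r$, and has $\{x_1,x_2\}$ independent. Indeed, $B$ has rank at least $5$ in $\T$. So by Rado's theorem, five of its vertices can be matched into an independent set of $\T'$. Three of these neighbors extend $\{x_1,x_2\}$ to an independent set. Apply Lemma~\ref{root} to $x_1,x_2$ and the corresponding three vertices of $B$. Two of the three lie on the same arc between $x_1$ and $x_2$, and we obtain the ladder.

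\medskip
\textbf{The search.}
We run at most $N=\lceil\log r\rceil$ rounds. Each round that does not finish the proof records a small side of order less than $10q$. In each round, the separators of $A$ and of the recorded sides have fewer than $r/10$ vertices in total. So $B_0$ contains a cell that avoids all these sides and whose depth exceeds that of $B_0$ by at most $r/10$. By the definition of $\T$, this cell has rank at least $2$ in $G-A$. By $2$-connectivity, so does every cell inside it. Apply Claim~\ref{descent} to it. The resulting cells are eligible.

\emph{Case (A).} Let $H$ be a minimal subgraph containing the model given by (R) for $U=\emptyset$. It consists of $O(k)$ branch vertices and $O(k)$ paths whose inner vertices have degree $2$. The main components define a tangle of $H$. Choose $20$ independent vertices in this tangle, and link each of $Q_1$ and $Q_2$ to them by $20$ disjoint paths.

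By \eqref{es}, one of the $k^5$ cells, say $B$, avoids the branch vertices and meets at most one path from each of these three families. After deleting $B$, the model still contains a sun with $q_0-2$ rays, or a grid with a third of the original side. Let $\T'$ be the tangle of $G-B$ defined by this model. After deleting any further vertex, some of the $20$ paths from each $Q_i$ still end in the main component. So $\{x_1,x_2\}$ is independent in $\T'$, and the sufficient condition holds.

\emph{Case (B).} Suppose that the tangles of all the $B_i$ agree with $\T$ below $10q$. Deleting a set of rank at most $q(2r)\le2q$ leaves tangles of orders at least $\theta_i-2q$ that agree below $8q$. By Theorem~\ref{tangles}, they are $2\varepsilon r$-rich. So $B_1$ is a $2r$-state.

Otherwise, record a cell $B_i$, its tangle, and a small side of $\T$ of order less than $10q$ on which the two tangles differ. They agree below $q/2$, since otherwise $B_i$ would contain a light eligible cell.

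\medskip
\textbf{After $N$ rounds.}
We have tangles $\T_0=\T,\T_1,\dots,\T_N$. Let $J$ be the union of the recorded separators. Each recorded cell avoids the earlier recorded sides, so these tangles point to distinct components of $G-J$. Apply Lemma~\ref{exits}(i) to $\T_i$ and the complement of its component, and let $I_i$ be the complement of the resulting small side. The sets $I_i$ are disjoint and pairwise nonadjacent. Each $G[I_i]$ has a tangle of order $r/2$ inducing $\T_i$, and the neighbors of $I_i$ are matched into an independent set of this tangle.

We visit the indices one at a time, starting with $0$. All the tangles agree below $q/2$, so there are $q/2$ disjoint paths from the visited sets to the unvisited sets, with no inner vertex in any $I_i$. At least $q/(2(N+1)^2)$ of them join the same visited $I_i$ and unvisited $I_j$. Replacing their first and last edges by matching edges, we may assume that they join independent sets. So $\T_i$ and $\T_j$ agree below $q/(6(N+1)^2)$, even after any other set $I_l$ is deleted. Visit $j$ next.

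Let $l$ be the last index visited. The cell recorded for $\T_l$ contains an eligible cell $B$ inside $I_l$, and $B$ has rank less than $10q$ in $\T$. In $G-B$, the tangles of the other $N$ graphs $G[I_i]$ agree below $\Omega(r/\log^5r)$, and their orders add up to $\Theta(r\log r)$. By Theorem~\ref{tangles}, they are $\Omega(r)$-rich. On separations of bounded order, they coincide with the restriction of $\T$ to $G-B$, in which $Q_1$ and $Q_2$ have rank at least $10q$. So the sufficient condition holds.
\end{proof}

We can now prove the main theorem.

\medskip
\noindent\textbf{Theorem~\ref{main}.} \emph{There is a constant $C$ such that for every $k\ge2$, every graph $G$ with no $L_k$ minor satisfies $\td_2(G)\le Ck\log k$.}

\begin{proof}
We may assume that $k$ is large and, by passing to a block, that $G$ is $2$-connected. Let $C'$ be the constant of Lemma~\ref{step}. Start with any two vertices and apply that lemma. Then apply it to $B$ and the ends of the two paths, and continue until the $2$-treedepth is less than $C'k\log k$. The paths and rungs obtained concatenate to one ladder, so the numbers $s$ add up to less than $k$. Hence $\td_2(G)<2C'k\log k$.
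\end{proof}

\end{document}
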